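\documentclass[english]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{esem}[lem]{Example}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Rp}{{\rm Re}\,}

\begin{document}

\title{A short proof of $L^p$ generation for scale invariant elliptic operators with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Metafune, Okazawa, Sobajima and Spina on $L=|x|^\alpha\Delta+c|x|^{\alpha-2}x\cdot\nabla-b|x|^{\alpha-2}$, $\alpha\neq2$. When $b+s(N-2+c-s)$ has real roots $s_1<s_2$, some realization of $L$ between the minimal and the maximal one is a generator in $L^p(\R^N)$ precisely for $s_1+\min\{0,2-\alpha\}<N/p<s_2+\max\{0,2-\alpha\}$. Generation, analyticity and the domain are obtained from a single weighted energy estimate. The same proof covers the critical case $s_1=s_2$, in which the admissible interval is again open.
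\end{abstract}

\section{Introduction}

This paper concerns the generation of semigroups in $L^p(\R^N)$, $1<p<\infty$, by
\begin{equation}\label{defL}
L=|x|^\alpha\Delta+c|x|^{\alpha-1}\frac{x}{|x|}\cdot\nabla-b|x|^{\alpha-2},
\qquad \alpha,b,c\in\R,\quad \alpha\neq2 .
\end{equation}
The inverse square potential ($\alpha=c=0$) is treated in \cite{LSV} and the operator $|x|^\alpha\Delta$ in \cite{MS}. The general result is due to Metafune, Okazawa, Sobajima and Spina \cite{MOSS}. Later work deals with discontinuous leading coefficients \cite{MSS} and with pointwise heat kernel bounds \cite{MNS1}, \cite{CMNS}. On the half-line, generation in weighted spaces is derived from kernel estimates for Bessel operators in \cite{MNS2}, \cite{MNS3}. Our aim is to prove the main theorem of \cite{MOSS} directly, from an integration by parts and classical elliptic theory.

Put $\Omega=\R^N\setminus\{0\}$. As in \cite{MOSS}, $L_{min}$ stands for the closure of $(L,C_c^\infty(\Omega))$ in $L^p(\R^N)$, and $L_{max}$ for $L$ acting on
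\[
D_{max}(L)=\{u\in L^p(\R^N)\cap W^{2,p}_{loc}(\Omega):\ Lu\in L^p(\R^N)\}.
\]
By a \emph{realization} of $L$ we mean an operator lying between these two. The results are expressed through
\[
f(s)=b+s(N-2+c-s)=D_c-(s-s_0)^2,\qquad s_0=\frac{N-2+c}{2},\quad D_c=b+s_0^2 .
\]
We assume $D_c\ge0$ and write $s_1=s_0-\sqrt{D_c}$, $s_2=s_0+\sqrt{D_c}$. The relevant condition on $p$ is
\begin{equation}\label{range}
s_1+\min\{0,2-\alpha\}<\frac Np<s_2+\max\{0,2-\alpha\}.
\end{equation}
Finally let $U=\{x\in\Omega:|x|^{2-\alpha}<1\}$. This is the punctured unit ball if $\alpha<2$ and the exterior of the unit ball if $\alpha>2$.

The following is \cite[Theorem 1.1]{MOSS}, in the detailed form of \cite[Theorem 5.4]{MOSS}.

\begin{teo}\label{main}
Let $1<p<\infty$, $\alpha\neq2$, $D_c>0$. Some realization of $L$ generates a $C_0$-semigroup in $L^p(\R^N)$ if and only if \eqref{range} holds. In that case the set
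\[
I=\{\theta\in[0,1]:\ f(N/p+\theta(\alpha-2))>0\}
\]
is not empty, the space
\begin{equation}\label{Dint}
D_{int}(L)=\{u\in D_{max}(L):\ |x|^{\theta(\alpha-2)}u\in L^p(U)\}
\end{equation}
is the same for all $\theta\in I$, and $L_{int}=(L,D_{int}(L))$ is a realization which generates a bounded analytic, positive semigroup, coherent with respect to $p$. Moreover, $D_{int}(L)$ consists of those $u\in D_{max}(L)$ for which, for every $\theta\in I$ and with $\alpha'=2+\theta(\alpha-2)$,
\begin{equation}\label{Dreg}
|x|^{\alpha'}D^2u,\ |x|^{\alpha'-1}\nabla u,\ |x|^{\alpha'-2}u\in L^p(U),
\qquad
|x|^{\alpha}D^2u,\ |x|^{\alpha-1}\nabla u\in L^p(\Omega\setminus U).
\end{equation}
\end{teo}

The critical case requires no separate argument.

\begin{teo}\label{main1}
Let $1<p<\infty$, $\alpha\neq2$, $D_c=0$. Some realization of $L$ generates a $C_0$-semigroup in $L^p(\R^N)$ if and only if \eqref{range} holds, that is, if and only if $\theta_0=(N/p-s_0)/(2-\alpha)$ lies in $]0,1[$. In that case the realization $L_{int}$ with domain
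\begin{equation}\label{Dcrit}
D_{int}(L)=\bigl\{u\in D_{max}(L):\ |x|^{\theta_0(\alpha-2)}\bigl(1+\bigl|\log|x|\bigr|\bigr)^{-2/p}u\in L^p(U)\bigr\}
\end{equation}
generates a bounded analytic, positive semigroup, coherent with respect to $p$. Every $u\in D_{int}(L)$ satisfies \eqref{Dreg} for $0\le\theta<\theta_0$.
\end{teo}

Theorem 1.2 of \cite{MOSS} also asserts generation for $\theta_0=0$ and $\theta_0=1$. This part of the statement is false, as Theorem \ref{nosemi} below shows; see also Example \ref{hardy-ex}. All our references to \cite{MOSS} concern the arXiv version of May 2014, which we have not compared with the journal version. We claim no priority for the correction: for $N=1$ the open interval is the one that appears in \cite{MNS2}.

\smallskip
\noindent Let us describe the idea. In \cite{MOSS} the equation $\lambda u-Lu=g$ is tested against $|x|^{(2-\alpha)(1-p\theta)}|u|^{p-2}\ov u$. We truncate the weight and use instead
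\[
\min\{1,|x|^{2-\alpha}\}^{1-p\theta}\,|u|^{p-2}\ov u .
\]
In $U$ the zero order term produced by the weight has the right sign. Outside $U$ the error caused by the truncation is absorbed by $\lambda$, once $|\lambda|$ is large. This bounds $u$ in $L^p$, and in the weighted norm defining $D_{int}(L)$, in one step. Since $L$ is homogeneous, a resolvent bound on one half circle is all that is needed. The same inequality, with a cut-off, gives uniqueness.

In this way we avoid the preliminary generation theorems for $L_{min}$ and $L_{max}$, the perturbation theorem and the Rellich inequalities behind them, the approximating potentials, the interpolation arguments, the distinction between $\theta\ge1/p$ and $\theta<1/p$, and the gluing of resolvents in the critical case. No kernel estimates, spherical harmonics or asymptotics of Bessel functions are used.

Several ideas are borrowed. Power weights in the multiplier, the logarithmic Hardy inequality for $D_c=0$ and the use of dilations to improve a resolvent bound come from \cite[Lemma 5.3, Proposition 6.3 and the proof of Theorem 6.1]{MOSS}, where non-generation is also proved by means of radial solutions and duality. Logarithmic coordinates are classical, see \cite{Kon}, and absorbing the derivative of an exponential weight is familiar from the methods of Agmon \cite{Agmon} and Davies \cite{Davies}. No result of these works is used in the proofs.

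\smallskip
\noindent Section 2 transfers the problem to a cylinder, where the sign of $2-\alpha$ plays no role. Section 3 contains the positive results and Section 4 the negative ones. Section 5 illustrates them for the inverse square potential.

\bigskip
\noindent\textbf{Notation.} Functions are complex valued, $S$ is the unit sphere and $\Delta_S$ its Laplace--Beltrami operator. For $N=1$ we follow \cite{MOSS} and read $]0,\infty[$ for both $\R^N$ and $\Omega$; then $S$ is a point and $\Delta_S=0$. We write $F\asymp G$ when $F/G$ lies between two positive constants.

\section{Preliminary results}

We take for granted three textbook facts; see \cite{GT}, \cite{Taylor} for the first two and \cite[Sections 3.3 and 3.7]{ABHN} for the third.
\begin{itemize}
\item[(a)] Let $P$ be a second order elliptic operator with smooth coefficients and real principal part. If $v$ and the distribution $Pv$ are in $L^p_{loc}$, then $v\in W^{2,p}_{loc}$ and $\|v\|_{W^{2,p}(O)}\le C(\|Pv\|_{L^p(O')}+\|v\|_{L^p(O')})$ for $O\Subset O'$. If $Pv$ is smooth, so is $v$.
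\item[(b)] Let $V$ be a smooth function on a compact Riemannian manifold $Q$ with boundary. If the problem $-\Delta v+Vv=h$, $v|_{\partial Q}=0$ has no nonzero smooth solution for $h=0$, then it has a smooth solution for every smooth $h$. If $V>0$ and $h\ge0$, then $v\ge0$.
\item[(c)] If $B$ is densely defined and $\lambda(\lambda-B)^{-1}$ exists and is uniformly bounded for $\Rp\lambda>0$, then $B$ generates a bounded analytic $C_0$-semigroup, and $e^{\tau B}=\lim_{k}(1-\tau B/k)^{-k}$ strongly.
\end{itemize}

Set
\[
\beta=2-\alpha,\qquad \nu=\frac{\sqrt{D_c}}{|\beta|},\qquad \kappa=\frac{N/p-s_0}{\beta},
\]
and use the coordinates $t=\beta\log|x|$, $\omega=x/|x|$ on $\Omega$. They range over the cylinder $M=\R\times S$, and $U$ becomes $\{t<0\}$. We give $M$ the metric $dt^2+\beta^2d\omega^2$, so that $\Delta_M=\partial_t^2+\beta^{-2}\Delta_S$. Integrals are taken with respect to $dt\,d\omega$. Let
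\[
A=e^{-t}(\Delta_M-\nu^2),\qquad L^p_\kappa=\{v:\ e^{\kappa t}v\in L^p(M)\},\qquad \|v\|=\|e^{\kappa t}v\|_{L^p(M)} .
\]
The operators $A_{min}$, $A_{max}$ in $L^p_\kappa$ are defined in the same way as $L_{min}$, $L_{max}$.

\begin{lem}\label{cylinder}
The map $u\mapsto v=|x|^{s_0}u$ is a constant multiple of a positive isometry of $L^p(\R^N)$ onto $L^p_\kappa$, and it transforms $L$ into $\beta^2A$. Condition \eqref{range} is equivalent to
\begin{equation}\label{range1}
-\nu<\kappa<\nu+1,
\end{equation}
and $f(N/p+\theta(\alpha-2))=\beta^2\bigl(\nu^2-(\kappa-\theta)^2\bigr)$.
\end{lem}
{\sc Proof.} With $r=|x|$ we have $L=r^{-\beta}\bigl((r\partial_r+s_0)^2+\Delta_S-D_c\bigr)$ and $(r\partial_r+s_0)(r^{-s_0}v)=\beta r^{-s_0}v_t$. Hence $Lu=\beta^2r^{-s_0}Av$. Also $|u|^pdx=|\beta|^{-1}|e^{\kappa t}v|^pdt\,d\omega$. The last two assertions follow from $N/p=s_0+\beta\kappa$ and $\sqrt{D_c}=|\beta|\nu$.
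\qed

\noindent It is therefore enough to study $A$. Note that neither $A$ nor the substitution depends on $p$. We shall need the following form of Hardy's inequality.

\begin{lem}\label{hardy}
If $y$ is a real Lipschitz function with compact support in $\R$, then
\[
\int_\R\frac{y^2}{(1+|t|)^2}\,dt\le4\int_\R(y'^2+e^ty^2)\,dt .
\]
\end{lem}
{\sc Proof.} Let $J$ be the part of the left hand side over $t<0$. Integrating by parts,
\[
J=y(0)^2-2\int_{-\infty}^0\frac{yy'}{1-t}\le y(0)^2+\frac J2+2\int_{-\infty}^0y'^2,
\qquad
y(0)^2=-2\int_0^\infty yy'\le\int_0^\infty(y^2+y'^2).
\]
The part over $t>0$ is at most $\int_0^\infty y^2$, and the claim follows.
\qed

\section{Positive results: the operator $L_{int}$}

In this section \eqref{range1} is assumed. If $\nu>0$, Lemma \ref{cylinder} gives $I=[0,1]\cap\,]\kappa-\nu,\kappa+\nu[\,\neq\emptyset$, and we fix $\theta\in I$. If $\nu=0$ we take $\theta=\kappa=\theta_0$. Putting $\sigma=\kappa-\theta$ and $m=\nu^2-\sigma^2$, we have
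\begin{equation}\label{cases}
\text{either}\quad m>0,\ \ 0\le\theta\le1,\qquad\text{or}\quad m=\sigma=0,\ \ 0<\theta<1 .
\end{equation}
In both cases $\sigma^2\le Cm$. Here and below constants may depend on $N,p,\alpha,b,c,\theta$, but on nothing else. For $w=e^{\sigma t}v$ and $h=e^{(1+\sigma)t}g$, the equation $\lambda v-Av=g$ reads
\begin{equation}\label{eqw}
-\Delta_Mw+2\sigma w_t+(m+\lambda e^t)w=h .
\end{equation}
We write $Q_n=[-n,n]\times S$ and
\[
\rho(t)=m+e^t+(1+|t|)^{-2}.
\]

\subsection{The weighted estimate}

\begin{lem}\label{energy}
Let $\Rp\lambda\ge0$, $|\lambda|\ge1$, and let $w\in C^\infty(Q_n)$ solve \eqref{eqw}. If $\eta=\eta(t)$ is a real Lipschitz function and $\eta w=0$ on $\partial Q_n$, then
\begin{equation}\label{en}
\int_{Q_n}(\rho+|\lambda|e^t)\,\eta^2|w|^p\le C_0\int_{Q_n}\eta^2|h||w|^{p-1}+C_0\int_{Q_n}\eta'^2|w|^p .
\end{equation}
\end{lem}
{\sc Proof.} To deal with the zeros of $w$, fix $\eps>0$ and put
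\[
a=(|w|^2+\eps)^{1/2},\qquad w^*=a^{p-2}\ov w,\qquad z=a^{p/2-1}|w|,\qquad G=a^{p/2-1}|\nabla w| .
\]
Then $ww^*=z^2$, $|w_tw^*|\le Gz$ and $|z_t|\le pG$ almost everywhere. From
\[
\nabla w\cdot\nabla w^*=G^2+(p-2)a^{p-4}(\ov w\nabla w)\cdot\Rp(\ov w\nabla w)
\]
we get $\Rp(\nabla w\cdot\nabla w^*)\ge\min\{1,p-1\}G^2$ and $|\nabla w\cdot\nabla w^*|\le CG^2$. Let
\[
E=\int\eta^2(G^2+mz^2),\qquad K=\int e^t\eta^2z^2,\qquad F=\int\eta'^2z^2,\qquad H=\int\eta^2|h||w^*|,
\]
all integrals being over $Q_n$. Multiplying \eqref{eqw} by $\eta^2w^*$, which vanishes on $\partial Q_n$, we find
\begin{equation}\label{identity}
\int\eta^2(\nabla w\cdot\nabla w^*+mz^2)+\lambda K
=\int\eta^2hw^*-2\int\eta\eta'w_tw^*-2\sigma\int\eta^2w_tw^* .
\end{equation}
The first two terms on the right are bounded in modulus by $H$ and $2\sqrt{EF}$. The third is bounded by $CE$, because $\sigma^2\le Cm$, and its real part satisfies a better bound. Indeed $p\,\Rp(w_tw^*)=\partial_t(a^p-\eps^{p/2})$, and $0\le a^p-\eps^{p/2}\le pz^2$ by the inequality $1-\tau^{p/2}\le p(1-\tau)$ with $\tau=\eps/a^2\in\,]0,1]$. An integration by parts, again without boundary terms, gives
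\[
\Bigl|2\sigma\,\Rp\int\eta^2w_tw^*\Bigr|\le4|\sigma|\int|\eta\eta'|z^2\le C\sqrt{EF}.
\]
Since $\Rp\lambda\ge0$, the real part of \eqref{identity} yields $E\le C(H+\sqrt{EF})$, that is $E\le C(H+F)$. Solving \eqref{identity} for $\lambda K$ we then obtain $|\lambda|K\le C(H+F)$. Finally, Lemma \ref{hardy} applied for each $\omega$ to $y=\eta z$, extended by zero, shows that
\[
\int(1+|t|)^{-2}\eta^2z^2\le C(E+F+K).
\]
As $|\lambda|\ge1$, these three bounds add up to $\int(\rho+|\lambda|e^t)\eta^2z^2\le C(H+F)$. Now let $\eps\to0$: then $z^2\to|w|^p$ and $|w^*|\to|w|^{p-1}$ boundedly.
\qed

\noindent We apply the lemma with the weight
\[
W(t)=e^{(p\theta-1)\max\{t,0\}},
\]
which corresponds to the truncated multiplier of the Introduction. It is chosen so that the two functions
\[
\mu=\rho\,We^{-p\theta t},\qquad \tilde\mu=\rho^{1-p}\,We^{p(1-\theta)t}
\]
are both $\asymp1$ for $t\ge0$, where $\rho\asymp e^t$. For $t<0$ we have
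\begin{equation}\label{left}
\mu=\rho\,e^{p\theta|t|},\qquad \tilde\mu=\rho^{1-p}e^{-p(1-\theta)|t|},\qquad \rho\asymp m+(1+|t|)^{-2}.
\end{equation}
Hence, in both cases of \eqref{cases},
\begin{equation}\label{weights}
\inf_\R\mu>0,\qquad \sup_\R\tilde\mu<\infty .
\end{equation}

\begin{prop}\label{apriori}
There are $R\ge1$ and $C$ with the following property. Let $\Rp\lambda\ge0$, $|\lambda|\ge R$, $v\in C^\infty(Q_n)$ and $g=\lambda v-Av$. If $\chi=\chi(t)$ is a real Lipschitz function and $\chi v=0$ on $\partial Q_n$, then
\begin{equation}\label{key}
\int_{Q_n}\chi^2\mu|e^{\kappa t}v|^p\le C\int_{Q_n}\chi^2|e^{\kappa t}g|^p+C\int_{Q_n}(1+|t|)^2\chi'^2\mu|e^{\kappa t}v|^p .
\end{equation}
\end{prop}
{\sc Proof.} Take $\eta=\chi\sqrt W$ in \eqref{en}. Since $W$ is constant for $t<0$ and $|p\theta-1|\le p$,
\[
\eta'^2\le2\chi'^2W+p^2e^t\eta^2 .
\]
If $|\lambda|\ge R:=1+C_0p^2$, the contribution of the last term is absorbed by the left hand side of \eqref{en}. Using also Young's inequality $C_0|h||w|^{p-1}\le\frac12\rho|w|^p+C\rho^{1-p}|h|^p$, we arrive at
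\[
\int\chi^2\rho W|w|^p\le C\int\chi^2\rho^{1-p}W|h|^p+C\int\chi'^2W|w|^p .
\]
Here $\rho W|w|^p=\mu|e^{\kappa t}v|^p$ and $\rho^{1-p}W|h|^p=\tilde\mu|e^{\kappa t}g|^p$. Thus \eqref{key} follows from \eqref{weights} and $1\le(1+|t|)^2\rho$.
\qed

\subsection{Generation}

Let $Y$ be the weighted $L^p$ space on $M$ with norm $\|v\|_Y=\|\mu^{1/p}v\|$. By \eqref{weights} it is continuously embedded in $L^p_\kappa$. We denote by $A_\theta$ the restriction of $A_{max}$ to $D_{max}(A)\cap Y$.

\begin{teo}\label{gen}
The operator $A_\theta$ extends $A_{min}$ and generates a bounded analytic, positive semigroup in $L^p_\kappa$. These semigroups are coherent with respect to $p$.
\end{teo}
{\sc Proof.} In the first two steps $\Rp\lambda\ge0$ and $|\lambda|\ge R$.

\noindent{\bf Step 1.} \emph{$\lambda-A_\theta$ is injective.} If $v\in Y$ and $\lambda v=Av$, then $v$ is smooth by (a). Use \eqref{key} on $Q_{2n}$ with $\chi=\min\{1,2-|t|/n\}$. Since $\chi'=0$ for $|t|<n$ and $(1+|t|)|\chi'|\le3$,
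\[
\int_{|t|<n}\mu|e^{\kappa t}v|^p\le C\int_{|t|>n}\mu|e^{\kappa t}v|^p .
\]
The right hand side tends to $0$ as $n\to\infty$, so $v=0$.

\noindent{\bf Step 2.} \emph{$\lambda-A_\theta$ is surjective.} Let $g\in C_c^\infty(M)$ and consider the Dirichlet problem
\begin{equation}\label{dir}
-\Delta_Mv_n+(\nu^2+\lambda e^t)v_n=e^tg\quad\text{in }Q_n,\qquad v_n=0\quad\text{on }\partial Q_n .
\end{equation}
By \eqref{key} with $\chi=1$, any smooth solution, extended by zero, satisfies $\|v_n\|_Y\le C\|g\|$. In particular it is unique, and so it exists by (b). A subsequence of $(v_n)$ converges weakly in $Y$ to a distributional solution $v$ of $\lambda v-Av=g$, with $\|v\|_Y\le C\|g\|$. By (a), $v\in D(A_\theta)$. By Step 1 the map $g\mapsto v$ is well defined and linear. It extends by density to a bounded map from $L^p_\kappa$ to $Y$, whose values solve the equation and belong to $D(A_\theta)$, again by (a). Therefore
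\begin{equation}\label{circle}
\|(\lambda-A_\theta)^{-1}\|\le C\qquad(\Rp\lambda\ge0,\ |\lambda|\ge R).
\end{equation}
Consequently $A_\theta$ is closed. Its domain contains $C_c^\infty(M)$, so it is densely defined and extends $A_{min}$.

\noindent{\bf Step 3.} \emph{Analyticity.} For $s\in\R$ let $T_sv(t,\omega)=v(t+s,\omega)$. Then $\|T_sv\|=e^{-\kappa s}\|v\|$ and $T_sAT_s^{-1}=e^{-s}A$. Moreover $T_s$ maps $D(A_\theta)$ onto itself, because $\mu(t+s)/\mu(t)$ is bounded in $t$ for each $s$. Hence
\[
e^s\lambda-A_\theta=e^s\,T_s(\lambda-A_\theta)T_s^{-1}.
\]
Using \eqref{circle} for $|\lambda|=R$ and letting $s$ vary, we obtain $\|\zeta(\zeta-A_\theta)^{-1}\|\le CR$ for all $\zeta\neq0$ with $\Rp\zeta\ge0$. By (c), $A_\theta$ generates a bounded analytic semigroup.

\noindent{\bf Step 4.} \emph{Positivity and coherence.} Let $\lambda$ be real and large. If $g\ge0$ in \eqref{dir}, then $v_n\ge0$ by (b), hence $v\ge0$. Furthermore, \eqref{dir} does not involve $p$ or $\theta$. Given two admissible exponents, a subsequence of $(v_n)$ converges weakly in both of the corresponding spaces $Y$, so the two resolvents agree at $g$. Both properties extend from $C_c^\infty(M)$ by density, and pass to the semigroups through the formula in (c).
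\qed

\subsection{The domain}

We can now prove the positive assertions of Theorems \ref{main} and \ref{main1}. Recall that $U=\{t<0\}$ and $e^{-t}=|x|^{\alpha-2}$. By \eqref{left}, the substitution of Lemma \ref{cylinder} turns $D(A_\theta)$ into the space \eqref{Dint} if $D_c>0$ and into \eqref{Dcrit} if $D_c=0$. The spaces \eqref{Dint} decrease as $\theta\in I$ increases, and a generator has no proper extension which is a generator. So they all coincide. In view of Theorem \ref{gen}, only \eqref{Dreg} remains to be checked.

\begin{prop}\label{reg}
Let $0\le\theta\le1$. A function $u\in D_{max}(L)$ satisfies \eqref{Dreg} if and only if $|x|^{\theta(\alpha-2)}u\in L^p(U)$.
\end{prop}
{\sc Proof.} The condition is part of \eqref{Dreg}, so we prove that it is sufficient. Put $O_j=\{2^j<|x|<2^{j+1}\}$ and $O_j'=\{2^{j-1}<|x|<2^{j+2}\}$. The operator $|x|^{2-\alpha}L$ commutes with dilations, so the estimate in (a) gives
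\[
\bigl\||x|^2|D^2u|+|x||\nabla u|\bigr\|_{L^p(O_j)}\le C\bigl\||x|^{2-\alpha}|Lu|+|u|\bigr\|_{L^p(O_j')}
\]
with $C$ independent of $j\in\mathbb Z$. Let $V$ be either $U$ or $\Omega\setminus U$, and let $V'=V\cup\{1/2<|x|<2\}$. Multiply by $2^{j\tau(\alpha-2)}$, $0\le\tau\le1$, and sum the $p$-th powers over the annuli $O_j\subset V$:
\[
\bigl\||x|^{\tau(\alpha-2)}\bigl(|x|^2|D^2u|+|x||\nabla u|\bigr)\bigr\|_{L^p(V)}
\le C\bigl\||x|^{(1-\tau)(2-\alpha)}|Lu|+|x|^{\tau(\alpha-2)}|u|\bigr\|_{L^p(V')} .
\]
For $V=U$ take $\tau=\theta$; the right hand side is finite since $|x|^{2-\alpha}$ is bounded on $V'$. For $V=\Omega\setminus U$ take $\tau=1$; now $|x|^{\alpha-2}$ is bounded on $V'$.
\qed

\noindent If $D_c>0$ the proposition applies to every $u\in D_{int}(L)$ and $\theta\in I$. If $D_c=0$ it applies for $0\le\theta<\theta_0$, since on $U$ the power $|x|^{\theta(\alpha-2)}$ is then bounded by a multiple of the weight in \eqref{Dcrit}.

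\section{Negative results}

Both inequalities in \eqref{range1} are forced by the next lemma, in which $\nu=0$ is allowed.

\begin{lem}\label{ode}
Let $1<q<\infty$, $\gamma\le-\nu$, $\lambda>0$, and let $g=g(t)\in C_c^\infty(\R)$ be nonnegative and not identically zero. Then $\lambda v-Av=g$ has no distributional solution in $L^q_\gamma$.
\end{lem}
{\sc Proof.} Suppose that $v$ is a solution, and let $y(t)$ be the real part of its mean over $S$. Then $y$ is smooth, $e^{\gamma t}y\in L^q(\R)$ and $y''=(\nu^2+\lambda e^t)y-e^tg$. The series
\[
\phi(t)=\sum_{k\ge0}a_ke^{(\nu+k)t},\qquad a_0=1,\quad a_k=\frac{\lambda a_{k-1}}{k(k+2\nu)},
\]
defines a positive increasing solution of $\phi''=(\nu^2+\lambda e^t)\phi$. We have $\inf_\R e^{\gamma t}\phi>0$: for $t\le0$ use the term $k=0$, and for $t\ge0$ any term with $\gamma+\nu+k\ge0$. Hence $\xi=y/\phi$ belongs to $L^q(\R)$, and
\[
(\phi^2\xi')'=\phi y''-\phi''y=-e^tg\phi\le0 .
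\]
If $\xi'(t_0)>0$ for some $t_0$, then $\xi'(t)\ge\xi'(t_0)\phi(t_0)^2/\phi(t)^2\ge\xi'(t_0)$ for all $t\le t_0$, which is incompatible with $\xi\in L^q(\R)$. So $\xi$ is monotone. A monotone function in $L^q(\R)$ vanishes, and therefore $g=0$, a contradiction.
\qed

\begin{teo}\label{nosemi}
Let $D_c\ge0$. If \eqref{range} fails, then the resolvent set of a realization of $L$ contains no $\lambda>0$. In particular no realization generates a $C_0$-semigroup in $L^p(\R^N)$.
\end{teo}
{\sc Proof.} Let $A_{min}\subset B\subset A_{max}$ and assume that $\lambda-B$ has a bounded inverse $\mathcal R$ for some $\lambda>0$. Take $g$ as in Lemma \ref{ode}. Since $\mathcal Rg\in L^p_\kappa$ solves $\lambda v-Av=g$, the lemma gives $\kappa>-\nu$.

The pairing $\langle v,\psi\rangle=\int_Mv\psi e^t$ identifies the dual of $L^p_\kappa$ with $L^{p'}_{1-\kappa}$, and $A$ is formally symmetric for it. If $\mathcal R'$ is the transpose of $\mathcal R$, the function $\psi=\mathcal R'g\in L^{p'}_{1-\kappa}$ satisfies $\langle(\lambda-A)\varphi,\psi\rangle=\langle\varphi,g\rangle$ for all $\varphi\in C_c^\infty(M)$. This means that $\lambda\psi-A\psi=g$ in the sense of distributions, and the lemma gives $1-\kappa>-\nu$. Thus \eqref{range1} holds, and so does \eqref{range}.
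\qed

\noindent This completes the proofs of Theorems \ref{main} and \ref{main1}.

\section{An example}

\begin{esem}\label{hardy-ex}
{\rm Let $L=\Delta-b|x|^{-2}$ with $D_0=b+(N-2)^2/4\ge0$. A generating realization exists exactly when
\[
\Bigl|\frac Np-\frac N2\Bigr|<1+\sqrt{D_0}.
\]
For $N\ge3$ and $D_0=0$ this means $2N/(N+2)<p<2N/(N-2)$. The obstruction at $p=2N/(N-2)$ is easy to see: near the origin a nonzero radial solution of $\lambda u=Lu$ behaves like $|x|^{-N/p}$ or like $|x|^{-N/p}\log|x|$, and neither function is $p$-integrable there. The other endpoint is the dual exponent. In the argument of \cite[Proposition 6.6]{MOSS} a parameter $\delta$ is chosen in $]0,(1-\theta_0)/(p-1)]$. This interval is empty for $\theta_0=1$, and the case $\theta_0=0$ is reduced there to $\theta_0=1$ by duality.}
\end{esem}

\end{document}
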